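\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\top}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimal bounds for the global geometric landscape\\ of real and complex phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase retrieval asks for a signal $x$ in $\R^n$ or $\CC^n$, given the magnitudes $y_j=|a_j^*x|$, $j=1,\dots,m$. For Gaussian measurements, the quartic least squares loss is known to have a benign landscape when $m\ge Cn\log n$, and Sun, Qu and Wright asked whether $m\ge Cn$ is enough. We show that the answer depends on the field. Over $\CC$ it is yes, even for all signals simultaneously. Over $\R$ it is no: spurious local minimizers disappear at
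\[
m=n\Big(\tfrac14\log n+\tfrac18\log\log n+O(1)\Big),
\]
and we find the limiting probability of a benign landscape throughout this window. To handle all real signals simultaneously, order $n^2$ measurements are necessary and sufficient.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $\FF$ be $\R$ or $\CC$. In phase retrieval, a vector $x\in\FF^n$ has to be found, up to a global phase, from
\[
y_j=|a_j^*x|,\qquad j=1,\dots,m,
\]
where the vectors $a_j\in\FF^n$ are known. The problem comes from imaging devices that record only intensities \cite{survey}. In this paper the $a_j$ are always i.i.d.\ standard Gaussian vectors in $\FF^n$, with $\E a_ja_j^*=I$. In this model, $O(n)$ measurements suffice for convex relaxation \cite{CL}, and for truncated gradient descent from a spectral initialization \cite{TWF}.

The most direct approach, used in Wirtinger flow \cite{WF}, is to minimize
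\begin{equation}\label{eq:F}
F(z)=\frac1m\sum_{j=1}^m\big(|a_j^*z|^2-y_j^2\big)^2,\qquad z\in\FF^n.
\end{equation}
A point is \emph{second-order critical} if the gradient vanishes there and the Hessian is positive semidefinite; here $\CC^n$ is identified with $\R^{2n}$. We call $F$ \emph{benign} if every second-order critical point equals $x$ up to a global phase. Then every other critical point has a direction of negative curvature. A local minimizer $z$ is \emph{spurious} if $F(z)>0$.

\subsection{Prior arts and motivation}
Sun, Qu and Wright \cite{SQW} proved that, for a fixed complex signal, $F$ is benign with high probability when $m\ge Cn\log^3n$. They suggested that $O(n\log n)$ or even $O(n)$ measurements should do. Cai, Huang, Li and Wang \cite{CHLW} reached $m\ge Cn\log n$ in the real case. McRae \cite{M1} derived the same bound over both fields from a deterministic criterion. To our knowledge this is the best bound so far; see the recent discussions in \cite{M2,CJWX}. It leaves the following question.

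\medskip
\emph{How many measurements make $F$ benign? In particular, is the logarithm necessary?}
\medskip

Linear sampling complexity is known for other objectives. One can change the loss \cite{LCW,CHLW1,CHLW2}, or optimize over matrices with $O(\log n)$ columns \cite{M1}. For $F$ itself the evidence has pointed both ways. Experiments and physics heuristics indicate that gradient flow succeeds with $m=O(n)$ \cite{SM}. On the other hand, Liu, Wang and Wu \cite{LWW} showed in the real case that convexity and one-point convexity fail near $x$ when $m=o(n\log n)$. This obstructs the usual proofs, but does not decide whether spurious local minimizers exist.

\subsection{Our contributions}
We answer the question over both fields. The first theorem locates the threshold in the setting of \cite{CHLW}.

\begin{theorem}\label{thm:real}
Let $\FF=\R$ and let $x\neq0$ be fixed.
\begin{enumerate}
\item[(i)] For each $\theta\in(0,8)$ there is a constant $C(\theta)$ such that, if $m\ge C(\theta)n$, then $F$ is benign with probability at least $1-me^{-\theta m/(2n)}-C(\theta)m^{-2}$.
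\item[(ii)] Let $n\to\infty$ and $m>n$. Write
\[
m=n\Big(\frac14\log n+\frac18\log\log n+3+s_n\Big),
\]
and suppose that $s_n\to s\in[-\infty,\infty]$. Then
\[
\PP(F\text{ is benign})\to\Lambda(s):=\exp\Big(-\frac{e^{-4s}}{4\sqrt\pi}\Big),
\]
and the probability that $F$ has a spurious local minimizer tends to $1-\Lambda(s)$. Here $\Lambda(-\infty)=0$ and $\Lambda(\infty)=1$.
\end{enumerate}
\end{theorem}

Thus, for fixed $\delta>0$ and with probability tending to one, $F$ is benign if $m\ge(\frac14+\delta)n\log n$, and has a spurious local minimizer if $n<m\le(\frac14-\delta)n\log n$. In the complex setting, where the question of \cite{SQW} was posed, the logarithm can be removed.

\begin{theorem}\label{thm:complex}
Let $\FF=\CC$. There are absolute constants $C,c>0$ such that, if $m\ge Cn$, then with probability at least $1-C\exp(-c\max\{n,m^{1/6}\})$ the loss $F$ is benign simultaneously for all $x\in\CC^n$.
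\end{theorem}

The order $n$ is optimal, since for $m<n$ the data do not determine $x$. Whether one draw of the measurement vectors can serve all real signals was raised in \cite[Remark 2]{CHLW}. This turns out to be much more expensive.

\begin{theorem}\label{thm:unif}
Let $\FF=\R$. There are absolute constants $C,c>0$ such that, if $m\ge Cn^2$, then with probability at least $1-Ce^{-cn}$ the loss $F$ is benign simultaneously for all $x\ne0$. If $2n-1\le m\le n^2/17$ and $n\to\infty$, then with probability tending to one there is an $x$ for which $F$ has a spurious local minimizer.
\end{theorem}

Here is the heuristic behind the difference between the fields. Let $Y=a_i^*x$ be the largest measurement. In the real case, moving $a_i^*z$ from $Y$ to $w$ in the cheapest way gives
\[
mF\approx(w^2-Y^2)^2+\frac{4m}n(w-Y)^2 .
\]
This tilted double well has a second local minimum exactly when $Y^2>8m/n$, and $Y^2\approx2\log m$. In the complex case, $w$ can return to $Y$ along the circle $|w|=Y$, so there is no barrier. The proofs must control all large measurements together.

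\begin{remark}
The threshold ratio $\frac14\log n+\frac18\log\log n+3$ is below $7$ for $n\le10^6$, so its growth would be hard to see in experiments. Near the threshold the spurious minimizers lie within $o(\|x\|)$ of $\pm x$, and we do not claim that gradient flow is likely to reach them. We have not determined the best constants in Theorems \ref{thm:complex} and \ref{thm:unif}.
\end{remark}

\begin{remark}
For real $x\ne0$ and $m\ge n$, the matrix $\nabla^2F(\pm x)=-2\nabla^2F(0)=\frac8m\sum_jy_j^2a_ja_j^\T$ is almost surely positive definite. So, as in \cite{CHLW}, the origin is a nondegenerate local maximizer and $F$ is strongly convex near $\pm x$. We neither use nor claim convexity on a ball of radius independent of $n$.
\end{remark}

\subsection{Notations}
The matrix $A$ has rows $a_j^*$, and $A_J$ consists of the rows with $j\in J$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $\chi$ is an indicator function. Whenever $x\ne0$ we rescale so that $\|x\|=1$, unless stated otherwise. We put $\alpha=m/n$ and $Y=\max_jy_j$, and for a point $z$,
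\[
b_j=a_j^*x,\qquad w_j=a_j^*z,\qquad r_j=|w_j|^2-|b_j|^2,\qquad R=\|z\|^2,\qquad\gamma=x^*z .
\]
Constants $C,c$, and those implied by $O(\cdot)$, are absolute unless an argument is displayed. ``With high probability'' means with probability tending to one as $n\to\infty$, and $o_{\PP}(1)$ denotes a quantity tending to zero in probability.

\subsection{Organization}
Section \ref{sec:main} states five lemmas and deduces the theorems from them. Section \ref{sec:tech} proves the four that concern the landscape. The appendix contains the random matrix estimates.

\section{Proof of the main results}\label{sec:main}

Empirical fourth moments do not concentrate uniformly when $m=O(n)$. They do concentrate after a few rows are removed, and the removed rows are nearly orthogonal. To state this, put
\[
L=\alpha^{1/10},\qquad k=\lfloor4n/L^2\rfloor,\qquad J(v)=\{j:|a_j^*v|>L\|v\|\}.
\]

\begin{definition}
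Let $0<\epsilon\le1/2$. We call $A$ \emph{$\epsilon$-regular} if $2k<n$ and the following hold.
\begin{enumerate}
\item[(R1)] $\frac m2I\preceq A^*A\preceq2mI$, and $|J(v)|\le k$ for all $v\in\FF^n$.
\item[(R2)] $\|A_JA_J^*-nI\|\le\epsilon n$ whenever $1\le|J|\le4k$.
\item[(R3)] Let $v_1,\dots,v_4\in\FF^n$, and let each $\ell_i(a)$ be $a^*v_i$ or its conjugate. If $J\supset J(v_1)\cup J(v_2)$ and $|J|\le2k$, then
\[
\Big|\frac1m\sum_{j\notin J}\prod_{i=1}^4\ell_i(a_j)-\E\prod_{i=1}^4\ell_i(a)\Big|\le\epsilon\prod_{i=1}^4\|v_i\|,
\]
where $a$ is a standard Gaussian vector.
\end{enumerate}
\end{definition}

Note that (R3) places no restriction on $v_3$ and $v_4$. Removing data-dependent rows by means of a uniform bound on row submatrices is a known device; see \cite{CJWX} and the references there.

\begin{lemma}\label{lem:reg}
If $m\ge C(\epsilon)n$, then $A$ is $\epsilon$-regular with probability at least $1-C\exp(-c(\epsilon)\max\{n,m^{1/6}\})$.
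\end{lemma}

The next three lemmas treat the real case.

\begin{lemma}\label{lem:loc}
Let $\FF=\R$ and $\theta\in(0,8)$. There is $\epsilon=\epsilon(\theta)>0$ with the following property. If $A$ is $\epsilon$-regular and $\frac1m\sum_jy_j^4\le3+2\epsilon$, then every second-order critical point $z$ satisfies
\[
\min_\pm\|z\pm x\|^2\le\frac{C(\theta)}m\sum_{j=1}^my_j^4\,\chi_{y_j^2>\theta\alpha}.
\]
\end{lemma}

\begin{lemma}\label{lem:crit}
Let $\FF=\R$, let $x$ and $\tau\in(0,1)$ be fixed, and suppose that $\frac1{10}\log n\le\alpha\le\log n$. With high probability both implications hold:
\begin{enumerate}
\item[(i)] if $Y^2\le8(\alpha-3)-\tau$, then $F$ is benign;
\item[(ii)] if $Y^2\ge8(\alpha-3)+\tau$, then $F$ has a spurious local minimizer.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:low}
Let $\FF=\R$.
\begin{enumerate}
\item[(i)] If $x$ is fixed and $1<\alpha\le\frac1{10}\log n$, then with high probability $F$ has a spurious local minimizer.
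\item[(ii)] If $2n-1\le m\le n^2/17$, then with high probability $F$ has a spurious local minimizer for some $x$.
\end{enumerate}
\end{lemma}

In the complex case regularity alone is enough.

\begin{lemma}\label{lem:complex}
Let $\FF=\CC$. There is an absolute constant $\epsilon>0$ such that, if $A$ is $\epsilon$-regular, then $F$ is benign for every $x\in\CC^n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Markov's inequality for the fourth power of a centered i.i.d.\ sum gives
\begin{equation}\label{eq:y4}
\PP\Big(\frac1m\sum_jy_j^4>3+2\epsilon\Big)\le C\epsilon^{-4}m^{-2}.
\end{equation}
Also $\PP(Y^2>\theta\alpha)\le me^{-\theta\alpha/2}$. So (i) follows from Lemmas \ref{lem:reg} and \ref{lem:loc}.

For (ii), by passing to subsequences we may assume that $\alpha$ stays in one of three ranges. If $\alpha\ge\log n$, then $s=\infty$ and we use (i) with $\theta=4$. If $\alpha\le\frac1{10}\log n$, then $s=-\infty$ and we use Lemma \ref{lem:low}(i). In the remaining range, the tail estimate $\PP(y_1^2>t)\sim\sqrt{2/(\pi t)}\,e^{-t/2}$ gives
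\[
m\,\PP\big(y_1^2>8(\alpha-3)\pm\tau\big)=\frac{1+o(1)}{2\sqrt\pi}\sqrt{\frac\alpha{\log n}}\;e^{-4s_n\mp\tau/2}.
\]
The ratio $\alpha/\log n$ lies in $[\frac1{10},1]$, and it tends to $\frac14$ if $s$ is finite. By independence,
\[
\PP\big(Y^2\le8(\alpha-3)\pm\tau\big)\to\Lambda(s\pm\tau/8).
\]
Now apply Lemma \ref{lem:crit} and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Combine Lemmas \ref{lem:reg} and \ref{lem:complex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
The second assertion is Lemma \ref{lem:low}(ii). For the first, take $\epsilon=\epsilon(1)$ from Lemma \ref{lem:loc}. By Lemma \ref{lem:reg} we may assume that $A$ is $\epsilon$-regular. For every unit vector $x$, (R1) and (R2) give $\sum_{j\in J(x)}y_j^2\le2n$. Hence, if $m\ge Cn^2$, then $Y^2\le\max\{L^2,2n\}\le\alpha$, and (R3) gives
\[
\frac1m\sum_jy_j^4\le3+\epsilon+\frac{4n^2}m\le3+2\epsilon .
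\]
Lemma \ref{lem:loc} with $\theta=1$ shows that $F$ is benign.
\end{proof}

\section{Proofs of technical results in Section \ref{sec:main}}\label{sec:tech}

Expanding $F(z+u)$ to second order shows that $z$ is second-order critical if and only if
\begin{gather}
Sz=0,\qquad\text{where }S=\frac1m\sum_jr_ja_ja_j^*,\label{eq:first}\\
\frac1m\sum_j\Big(r_j|a_j^*u|^2+2\big(\re(\bar w_j\,a_j^*u)\big)^2\Big)\ge0\qquad\text{for all }u\in\FF^n.\label{eq:second}
\end{gather}
In the real case we write $z=x+h$ and $t_j=a_j^\T h$. Then
\begin{equation}\label{eq:psi}
mF(z)=\sum_jt_j^2(t_j+2b_j)^2,\qquad m\,h^\T Sz=\sum_j\psi_j,\qquad\psi_j:=t_j^2(t_j+b_j)(t_j+2b_j).
\end{equation}
We have $(t+b)(t+2b)\ge-b^2/4$, and this product is negative only if $|t|<2|b|$. Therefore
\begin{equation}\label{eq:psilow}
\psi_j\ge-\tfrac14b_j^2t_j^2\qquad\text{and}\qquad\psi_j\ge-b_j^4 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:loc}}
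\begin{proof}
Since $F$ is even, we may assume $\gamma\ge0$. We first show that $h$ is small. This step is a short form of the argument in \cite[Lemmas 1 and 2]{CHLW}.

Write $\av f=\frac1m\sum_jf_j$. Testing \eqref{eq:first} against $z$ and $x$, and taking $u=x$ in \eqref{eq:second}, gives
\begin{equation}\label{eq:three}
\av{w^4}=\av{w^2b^2},\qquad\av{w^3b}=\av{wb^3},\qquad3\av{w^2b^2}\ge\av{b^4}.
\end{equation}
By the first identity and Cauchy--Schwarz, $\av{w^4}\le\av{b^4}\le4$. With $J=J(x)\cup J(z)$, (R3) and the hypothesis on $\av{b^4}$ give
\[
\av{w^4}\ge(3-\epsilon)R^2,\qquad\av{b^4}\ge3-\epsilon,\qquad\frac1m\sum_{j\in J}b_j^4\le3\epsilon .
\]
In particular $R\le2$. Put $\delta=\epsilon^{1/4}$. By H\"older's inequality, the indices in $J$ contribute $O(\delta)$ to $\av{w^pb^{4-p}}$ for $p=1,2,3$. So (R3) gives
\[
\av{w^2b^2}=R+2\gamma^2+O(\delta),\qquad\av{w^3b}=3R\gamma+O(\delta),\qquad\av{wb^3}=3\gamma+O(\delta).
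\]
Inserting these estimates in \eqref{eq:three}, we obtain
\[
2\gamma^2\ge\max\{1,3R^2\}-R-C\delta,\qquad\gamma|R-1|\le C\delta .
\]
Since $\max\{1,3R^2\}-R\ge1-1/\sqrt3$, the first inequality gives $\gamma\ge0.4$ for small $\epsilon$. The second then gives $R=1+O(\delta)$, and the first gives $\gamma^2\ge1-C\delta$. Hence $\|h\|^2=R+1-2\gamma=O(\delta)$.

Now let $J'=J(x)\cup J(h)$. Since $\psi_j\ge2b_j^2t_j^2+3b_jt_j^3$, (R3) gives
\[
\frac1m\sum_{j\notin J'}\psi_j\ge(2-2\epsilon)\|h\|^2-(9+3\epsilon)\|h\|^3\ge(2-C\epsilon^{1/8})\|h\|^2 .
\]
On $J'$ we use the first bound in \eqref{eq:psilow} if $y_j^2\le\theta\alpha$, and the second otherwise. By (R2),
\[
\frac1m\sum_{j\in J'}\psi_j\ge-\frac\theta4(1+\epsilon)\|h\|^2-\frac1m\sum_jy_j^4\chi_{y_j^2>\theta\alpha}.
\]
The two left sides add up to zero, by \eqref{eq:first} and \eqref{eq:psi}. As $\theta/4<2$, the lemma follows for small $\epsilon$.
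\end{proof}

\subsection{Proof of Lemma \ref{lem:crit}}
Liu, Wang and Wu \cite{LWW} disproved one-point convexity by moving the largest measurement by $-\frac32Y$. We show that the hyperplane defined by this displacement is a barrier near $x$.

\begin{proof}
Put $\eta=n^{-1/200}$ and $M_K=\sum_{j\notin K}b_j^2a_ja_j^\T$. With high probability, $A^\T A\preceq2mI$, $1\le Y^2\le3\log n$, and the conclusions of Lemma \ref{lem:inv} in the appendix hold with a number $\beta=\alpha-3+O(1/\alpha)$. Moreover,
\[
\E\,y_1^4\chi_{y_1^2>\alpha}\le Ce^{-2\alpha/5}\le Cn^{-1/25}=o(\eta^6).
\]
So Markov's inequality, \eqref{eq:y4} and Lemmas \ref{lem:reg} and \ref{lem:loc} show that, with high probability, every second-order critical point is within $\eta^3$ of $\pm x$. We work on all these events and take $n$ large.

Let $y_i=Y$. Replacing $x$ by $-x$ if necessary, assume $b_i=Y$. For $\|h\|\le\eta^3$, set
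\[
K=\{i\}\cup\{j:|t_j|>\eta\},\qquad q=h^\T M_Kh=\sum_{j\notin K}b_j^2t_j^2 .
\]
Then $|K|\le1+2m\eta^4\le n\eta^3$. Lemma \ref{lem:inv} gives $M_K\succeq\frac m2I$ and $\|A_KM_K^{-1/2}\|^2\le(1+\eta)/\beta$. Hence
\begin{equation}\label{eq:q}
\sum_jt_j^2\le2m\|h\|^2\le4q,\qquad\beta\sum_{j\in K}t_j^2\le(1+\eta)q .
\end{equation}

\emph{Part (i).} Here $Y^2\le8\beta-\tau/2$. For $j\notin K$ we have $\psi_j\ge2b_j^2t_j^2-3\eta Yt_j^2$, and for $j\in K$ we have $\psi_j\ge-Y^2t_j^2/4$. If $0<\|h\|\le\eta^3$, then \eqref{eq:q} gives
\[
\sum_j\psi_j\ge q\Big(2-12\eta Y-\frac{(1+\eta)Y^2}{4\beta}\Big)\ge q\Big(\frac\tau{8\beta}-14\eta Y\Big)>0 .
\]
Thus $x$ is the only critical point within $\eta^3$ of $x$. Since $F$ is even, it is benign.

\emph{Part (ii).} Here $Y^2\ge8\beta+\tau/2$. Consider
\[
g(t)=t^2(t+2Y)^2+4\beta t^2,\qquad g'(t)=4t\Big[\big(t+\tfrac32Y\big)^2-\tfrac14(Y^2-8\beta)\Big].
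\]
Let $\xi_1=-\frac32Y$ and $\xi_2=\xi_1-\sqrt\tau/4$. On $[\xi_2,\xi_1]$ the bracket is at most $-\tau/16$, so $g'\ge\tau/4$ there, and
\begin{equation}\label{eq:gap}
g(\xi_2)\le g(\xi_1)-\tau^{3/2}/16 .
\end{equation}
We minimize $F(x+h)$ over the compact set $\Omega=\{h:\|h\|\le\eta^3,\ t_i\le\xi_1\}$. Dropping the terms with $j\in K\setminus\{i\}$ in \eqref{eq:psi} and using \eqref{eq:q}, we get
\begin{equation}\label{eq:Flow}
mF(x+h)\ge t_i^2(t_i+2Y)^2+4(1-4\eta Y)q\ge m\|h\|^2\qquad(h\in\Omega).
\end{equation}
If $t_i=\xi_1$, then $q\ge\beta\xi_1^2/(1+\eta)$, and so $mF(x+h)\ge g(\xi_1)-o(1)$. If $\|h\|=\eta^3$, then $mF(x+h)\ge m\eta^6>g(\xi_1)$, because $g(\xi_1)=O(\log^2n)$. Therefore $mF(x+h)\ge g(\xi_1)-o(1)$ uniformly on $\partial\Omega$.

Next take
\[
h=\xi_2\,\frac{M_{\{i\}}^{-1}a_i}{a_i^\T M_{\{i\}}^{-1}a_i},
\]
for which $t_i=\xi_2$. By Lemma \ref{lem:inv}(b), $h^\T M_{\{i\}}h=(1+O(\eta))\beta\xi_2^2=O(\log^2n)$. Part (a) of that lemma gives $\|h\|<\eta^3$, and part (c) gives $|t_j|\le2\beta|\xi_2|n^{-1/3}\le\eta$ for $j\neq i$. So $h\in\Omega$ and $K=\{i\}$. By \eqref{eq:psi} and \eqref{eq:q},
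\[
mF(x+h)\le\xi_2^2(\xi_2+2Y)^2+(4+20\eta Y)q=g(\xi_2)+o(1).
\]
By \eqref{eq:gap}, the minimum over $\Omega$ is attained at an interior point. This gives a local minimizer of $F$. It is spurious by \eqref{eq:Flow}, since $0\notin\Omega$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:low}}
\begin{proof}
Almost surely $A$ is injective, so $F$ is coercive. Suppose that there are indices $i,l$ and a point $z_0$ with
\begin{equation}\label{eq:barrier}
z_0\in U:=\{z:b_ia_i^\T z<0<b_la_l^\T z\},\qquad mF(z_0)<\min\{b_i^4,b_l^4\}.
\end{equation}
On $\partial U$ one of $a_i^\T z$ and $a_l^\T z$ vanishes, so $mF\ge\min\{b_i^4,b_l^4\}$ there. Hence $F$ has a local minimizer in $U$, and $\pm x\notin U$. It therefore suffices to verify \eqref{eq:barrier}, and to show that $F$ vanishes only at $\pm x$.

\emph{Part (i).} Let $y_i=Y$, and let $y_l$ be the second largest measurement. Both $y_i^2$ and $y_l^2$ are $(2+o_{\PP}(1))\log n$. The vectors $\tilde a_j=a_j-b_jx$ are i.i.d.\ standard Gaussian in $x^\perp$, and independent of $b=(b_j)$. Take $z_0=x+h$ with $h=-2b_i\tilde a_i/\|\tilde a_i\|^2$. Then
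\[
a_i^\T z_0=-b_i,\qquad\|h\|^2=(4+o_{\PP}(1))Y^2/n .
\]
Given $b$ and $\tilde a_i$, the $t_j$ with $j\ne i$ are i.i.d.\ $\mathcal N(0,\|h\|^2)$. In particular $z_0\in U$ with high probability. The sum $mF(z_0)=\sum_{j\neq i}(2b_jt_j+t_j^2)^2$ has conditional mean
\[
4\|h\|^2\sum_{j\ne i}b_j^2+3(m-1)\|h\|^4,
\]
and conditional variance at most $C\|h\|^4\sum_j(b_j^4+\|h\|^4)$. By Chebyshev's inequality,
\[
mF(z_0)=(16+o_{\PP}(1))\alpha Y^2\le(3.2+o_{\PP}(1))\log^2n .
\]
Since $y_l^4=(4+o_{\PP}(1))\log^2n$, condition \eqref{eq:barrier} holds with high probability.

If $F(z)=0$, then $Az=\Sigma b$ for a diagonal sign matrix $\Sigma$. The range of $A$ is spanned by $b$ and $n-1$ Gaussian vectors independent of $b$. If $\Sigma\ne\pm I$, these $n$ vectors together with $\Sigma b$ are almost surely linearly independent, because $m\ge n+1$. So almost surely $\Sigma=\pm I$ and $z=\pm x$.

\emph{Part (ii).} Here we do not normalize $x$. Define $x$ and $z_0$ in the span of $a_1,a_2$ by
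\[
a_1^\T x=a_2^\T x=-a_1^\T z_0=a_2^\T z_0=\sqrt n .
\]
The Gram matrix of $a_1,a_2$ is $n(I+o_{\PP}(1))$. So $\|x\|^2\to2$, $\|z_0\|^2\to2$ and $x^\T z_0\to0$ in probability. The first two terms of $mF(z_0)$ vanish. Given $a_1,a_2$, the others are i.i.d., with variance at most $C(\|x\|+\|z_0\|)^8$ and mean
\[
3\|x\|^4+3\|z_0\|^4-2\|x\|^2\|z_0\|^2-4(x^\T z_0)^2=16+o_{\PP}(1).
\]
Thus $mF(z_0)=(16+o_{\PP}(1))m<n^2$ with high probability, which is \eqref{eq:barrier} for $i=1$, $l=2$.

Finally we use the argument of \cite{BCE}. If $F(z)=0$, each $a_j$ is orthogonal to $z-x$ or to $z+x$. As $m\ge2n-1$, one of these two vectors is orthogonal to $n$ of the $a_j$. Almost surely any $n$ of them form a basis, so $z=\pm x$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:complex}}
We test the Hessian on directions that rotate the large measurements $w_j$. This bounds their residuals $r_j$ from below, regardless of the size of $y_j$. Rotating one coordinate at a time is familiar from phase synchronization \cite{Boumal}. Identity \eqref{eq:id} is of a kind commonly used for low-rank landscapes; compare \cite{M1}.

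\begin{proof}
If $x=0$, then $F$ is homogeneous of degree four. A critical point then has $F(z)=0$, so $z=0$ by (R1). Now let $\|x\|=1$ and let $z$ be second-order critical. After multiplying $z$ by a phase, $\gamma\ge0$. Put $J=J(x)\cup J(z)$, so that $|J|\le2k<n$, and define
\[
\Delta=2(R-1)^2+(R-\gamma^2),\qquad D(u)=\frac1m\sum_{j\in J}r_j|a_j^*u|^2+(2R-1)\|u\|^2 .
\]
Both terms of $\Delta$ are nonnegative, and it suffices to prove $\Delta=0$.

\emph{Step 1: the optimality conditions in terms of $D$.}
For a complex Gaussian vector, $\E|a^*u|^2|a^*v|^2=\|u\|^2\|v\|^2+|v^*u|^2$ and $\E(v^*aa^*u)^2=2(v^*u)^2$. So (R3) gives, for every $u\in\CC^n$,
\begin{align}
\frac1m\sum_{j\notin J}r_j|a_j^*u|^2&=(R-1)\|u\|^2+|z^*u|^2-|x^*u|^2+O(\epsilon)(1+R)\|u\|^2,\label{eq:b1}\\
\frac2m\sum_{j\notin J}\big(\re(\bar w_ja_j^*u)\big)^2&=R\|u\|^2-|z^*u|^2+4(\re z^*u)^2+O(\epsilon)R\|u\|^2,\label{eq:b2}\\
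\frac1m\sum_{j\notin J}r_j^2&=2(R-1)^2+2(R-\gamma^2)+O(\epsilon)(1+R)\|z-x\|^2.\label{eq:b3}
\end{align}
For the error in \eqref{eq:b3}, write $r_j=\re\big((\bar w_j+\bar b_j)\,a_j^*(z-x)\big)$, expand the square, and use $v_1,v_2\in\{x,z\}$ and $v_3=v_4=z-x$.

Call $u$ \emph{admissible} if $\re(\bar w_ja_j^*u)=0$ for all $j\in J$. For admissible $u$, \eqref{eq:second}, \eqref{eq:b1} and \eqref{eq:b2} give
\begin{equation}\label{eq:H}
|x^*u|^2\le D(u)+4(\re z^*u)^2+C\epsilon(1+R)\|u\|^2 .
\end{equation}
Next let $h=\lambda z-x$ with $\lambda\in\R$. Since $Sz=0$, we have $h^*Sh=x^*Sx-z^*Sz=-F(z)$. That is,
\begin{equation}\label{eq:id}
\sum_j\big(r_j^2+r_j|a_j^*h|^2\big)=0 .
\end{equation}
Drop the terms $r_j^2$ with $j\in J$, and use \eqref{eq:b1}, \eqref{eq:b3} and the identity $|z^*h|^2=R\|h\|^2-(R-\gamma^2)$. This yields
\begin{equation}\label{eq:G}
\Delta+D(h)\le|x^*h|^2+C\epsilon(1+R)\big(\|h\|^2+\|z-x\|^2\big).
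\end{equation}

\emph{Step 2: $D$ is almost positive semidefinite.}
Let $T=A_J^*(A_JA_J^*)^{-1}$. Then $A_JT=I$, and the range of $T$ is orthogonal to $\ker A_J$. (If $J$ is empty, read $T=0$ and $\ker A_J=\CC^n$.) By (R2), for $\zeta\in\CC^J$ and $v\in\CC^n$,
\begin{equation}\label{eq:T}
\|T\zeta\|^2=(1+O(\epsilon))\frac{\|\zeta\|^2}n,\qquad v^*T\zeta=\frac{(A_Jv)^*\zeta}n+O(\epsilon)\frac{\|v\|\|\zeta\|}{\sqrt n}.
\end{equation}
For $j\in J$ choose $\omega_j\in\CC$ with $|\omega_j|=1$ and $\re(\bar w_j\omega_j)=0$. This choice is not available over $\R$. With $e_j$ the coordinate vector in $\CC^J$, the vector $u=\sqrt n\,T(\omega_je_j)$ is admissible. By \eqref{eq:T}, $\|u\|^2=1+O(\epsilon)$ and $\re z^*u=O(\epsilon\sqrt R)$. So \eqref{eq:H} gives
\[
r_j\ge-\alpha\kappa\quad(j\in J),\qquad\text{where }\kappa=2R-1+C_1\epsilon(1+R)
\]
and $C_1$ is a large absolute constant. Since $|J|<n$, there is also a unit vector $u\in\ker A_J$ with $\re z^*u=0$. For this vector \eqref{eq:H} gives $\kappa\ge0$. Using (R2) once more, we conclude that for all $v\in\CC^n$,
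\begin{equation}\label{eq:D}
D(v)\ge\big(2R-1-(1+\epsilon)\kappa\big)\|v\|^2\ge-C\epsilon(1+R)\|v\|^2 .
\end{equation}

\emph{Step 3: $R\le2$ and $\gamma\ge1/3$.}
Take $h=-x$ in \eqref{eq:G}. With \eqref{eq:D}, this gives $2(R-1)^2\le1+C\epsilon(1+R)^2$, so $R\le2$ for small $\epsilon$. The same instance of \eqref{eq:G} now gives
\begin{equation}\label{eq:Dx}
D(x)\le1-\Delta+C\epsilon=\gamma^2+(2R-1)(1-R)+C\epsilon\le\gamma^2+\tfrac18+C\epsilon .
\end{equation}
To bound $D(x)$ from below, write $x=x_0+TA_Jx$ with $x_0\in\ker A_J$. By \eqref{eq:T},
\[
\|x_0\|^2+\frac1n\sum_{j\in J}y_j^2=1+O(\epsilon).
\]
Choose $\omega_0$ with $|\omega_0|=1$ and $\re(\omega_0z^*x_0)=0$. For signs $\sigma_0,\sigma_j\in\{\pm1\}$, let
\[
u=\sigma_0\omega_0x_0+T\zeta,\qquad\zeta_j=\sigma_j\omega_jy_j\quad(j\in J).
\]
This vector is admissible. By \eqref{eq:T}, $\|u\|^2=1+O(\epsilon)$ and $\re z^*u=O(\epsilon)$. Since $|a_j^*u|=|a_j^*x|$ exactly for $j\in J$, we have $D(u)=D(x)+O(\epsilon)$. Finally,
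\[
x^*u=\sigma_0\omega_0\|x_0\|^2+\frac1n\sum_{j\in J}\sigma_j\omega_j\bar b_jy_j+O(\epsilon).
\]
The moduli of the signed terms add up to $1+O(\epsilon)$. Hence the absolute values of either their real parts or their imaginary parts add up to at least $\frac12-C\epsilon$. Choosing the signs to align those parts gives $|x^*u|\ge\frac12-C\epsilon$. Then \eqref{eq:H} gives $D(x)\ge\frac14-C\epsilon$. By \eqref{eq:Dx}, $\gamma^2\ge\frac18-C\epsilon\ge\frac19$.

\emph{Step 4: conclusion.}
Take $h=z/\gamma-x$. Then $x^*h=0$ and $\|h\|^2=(R-\gamma^2)/\gamma^2\le9\Delta$. Also $|1-\gamma|\le|1-\gamma^2|\le|R-1|+(R-\gamma^2)$ and $R\le2$, so
\[
\|z-x\|^2=(R-\gamma^2)+(1-\gamma)^2\le5\Delta .
\]
Now \eqref{eq:G} and \eqref{eq:D} give $\Delta\le C\epsilon\Delta$. For small $\epsilon$ this forces $\Delta=0$, that is, $z=x$.
\end{proof}

\section{Appendix: Preliminaries and supporting lemmas}

We use the inequalities of Hoeffding and Bernstein, and the fact that the unit sphere of $\R^d$ has a $\delta$-net with at most $(1+2/\delta)^d$ points; see \cite{V}.

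\begin{lemma}\label{lem:quad}
Let $G$ be a $p\times d$ standard Gaussian matrix over $\FF$, and let $B\succeq0$ be a deterministic $d\times d$ matrix. For $t\ge0$, with probability at least $1-2e^{-t}$,
\[
\|GBG^*-(\tr B)I\|\le C\|B\|\big(\sqrt{d(p+t)}+p+t\big).
\]
\end{lemma}

\begin{proof}
For a fixed unit vector $v$, the vector $G^*v$ is standard Gaussian. Diagonalize $B$. By Bernstein's inequality, $|v^*GBG^*v-\tr B|\le C\|B\|(\sqrt{dt'}+t')$ with probability at least $1-2e^{-t'}$. Take $t'=t+5p$ and a union bound over a $\frac14$-net with at most $9^{2p}$ points. The norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
We take $L$ large in terms of $\epsilon$; in particular $2k<n$. Let $c_0$ be a small absolute constant and $N=\max\{n,L^2\}$. Since $N^6\ge nL^{10}=m$, it suffices to bound each failure probability by $Ce^{-c(\epsilon)N}$.

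\emph{(R1).} Lemma \ref{lem:quad} with $G=A^*$, $B=I$ and $t=c_0m$ gives the bounds on $A^*A$. Next let $p=k+1$, so that $L^2p\ge\max\{4n,L^2\}$. If $|J(v)|\ge p$ for some $v$, then $\|A_J\|^2>L^2p$ for some $J$ of size $p$. By Lemma \ref{lem:quad} with $t=c_0L^2p$, this has probability at most $2e^{-c_0L^2p}$ for each $J$. There are at most $(em/p)^p\le(eL^{12})^p$ such sets. The total is at most $2e^{-c_0N/2}$.

\emph{(R2).} We may assume $k\ge1$. Then $N\le4n$ and $2n/L^2\le k\le4n/L^2$. It is enough to treat $|J|=4k$. Lemma \ref{lem:quad} with $t=c_0\epsilon^2n$ gives the required bound for each such $J$ with probability at least $1-2e^{-t}$. The number of sets is at most $(eL^{12})^{16n/L^2}\le e^{t/2}$.

\emph{(R3).} We may assume that the $v_i$ are unit vectors, and fix one of the sixteen patterns of conjugation. Let $\phi$ be the nearest-point projection onto $\{w\in\FF:|w|\le L\}$, and put
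\[
\Phi(v_1,\dots,v_4)=\frac1m\sum_j\prod_{i=1}^4\phi(\ell_i(a_j)).
\]
The summands are bounded by $L^4$. By Hoeffding's inequality, at each point
\[
\PP(|\Phi-\E\Phi|>\epsilon/4)\le4e^{-c\epsilon^2m/L^8}=4e^{-c\epsilon^2nL^2}.
\]
We take a union bound over a product of four $L^{-4}$-nets, which has at most $(3L^4)^{8n}$ points. Under (R1), both $\Phi$ and $\E\Phi$ are $2L^3$-Lipschitz in each $v_i$. Hence $|\Phi-\E\Phi|\le\epsilon/2$ everywhere, with the required probability. By H\"older's inequality and the Gaussian tail bound, $|\E\Phi-\E\prod_i\ell_i(a)|\le\epsilon/4$ for large $L$.

Now let $J$ be as in (R3) and put $J'=J\cup J(v_3)\cup J(v_4)$, so that $|J'|\le4k$. Outside $J'$ the truncation has no effect, and outside $J$ we have $|\ell_1(a_j)\ell_2(a_j)|\le L^2$. So by (R2),
\[
\Big|\Phi-\frac1m\sum_{j\notin J}\prod_i\ell_i(a_j)\Big|\le\frac{2L^2}m\sum_{j\in J'}|a_j^*v_3||a_j^*v_4|\le\frac{4L^2n}m\le\frac\epsilon4 .\qedhere
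\]
\end{proof}

\begin{lemma}\label{lem:inv}
Let $\FF=\R$, let $x$ be fixed, and suppose that $\frac1{10}\log n\le\alpha\le\log n$. Put $\eta=n^{-1/200}$ and $M_K=\sum_{j\notin K}b_j^2a_ja_j^\T$. With high probability there is a number $\beta=\alpha-3+O(1/\alpha)$ such that
\begin{enumerate}
\item[(a)] $M_K\succeq\frac m2I$ whenever $|K|\le n\eta^3$;
\item[(b)] $\|\beta A_KM_K^{-1}A_K^\T-I\|\le\eta$ whenever $1\le|K|\le n\eta^3$;
\item[(c)] $|a_j^\T M_{\{i\}}^{-1}a_i|\le n^{-1/3}$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
With high probability $A$ is $\frac12$-regular, and $n\eta^3\le k$ for large $n$. Then (R3) with $v_1=v_2=x$, $v_3=v_4$ and $J=J(x)\cup K$ gives (a), and (R2) gives $\|a_j\|^2\le2n$ for all $j$. By Chebyshev's inequality, with high probability the averages of $b_j^2$, $b_j^4$ and $b_j^6$ are within $\eta$ of $1$, $3$ and $15$.

Let $M=M_\emptyset$ and $\beta=1/\tr M^{-1}$. By (a), $\beta\ge\alpha/2$. By Cauchy--Schwarz, $\beta\le n^{-2}\tr M\le4\alpha$. The matrix $M_K^{-1}-M^{-1}$ is positive semidefinite, with rank at most $|K|$ and norm at most $2/m$. Hence
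\begin{equation}\label{eq:tr}
|\tr M_K^{-1}-1/\beta|\le2\eta^3/\alpha\qquad(|K|\le n\eta^3).
\end{equation}
For a fixed $K$, let $B=M_K^{-1}$ if $M_K\succeq\frac m2I$, and $B=0$ otherwise. Then $B$ is independent of $A_K$. Apply Lemma \ref{lem:quad} conditionally on $B$, with $t=2n\eta^3\log m$, and take a union bound over at most $(m+1)^{n\eta^3}$ sets. With high probability, for all of them,
\[
\|A_KBA_K^\T-(\tr B)I\|\le C\alpha^{-1}\eta^{3/2}\sqrt{\log m}=o(\eta/\alpha).
\]
Together with (a) and \eqref{eq:tr}, this proves (b).

For (c), condition on all rows but the $i$th. If $M_{\{i\}}\succeq\frac m2I$ and $\|a_j\|^2\le2n$, then $a_j^\T M_{\{i\}}^{-1}a_i$ is a centered Gaussian variable with variance at most $8n/m^2\le8/n$. A union bound over $i,j$ gives (c).

It remains to evaluate $\beta$. By (b), $d_j:=a_j^\T M_{\{j\}}^{-1}a_j=(1+O(\eta))/\beta$ for all $j$. The Sherman--Morrison formula gives
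\[
n=\tr(M^{-1}M)=\sum_jb_j^2a_j^\T M^{-1}a_j=\sum_j\frac{b_j^2d_j}{1+b_j^2d_j}=(1+O(\eta))\sum_j\frac{b_j^2}{\beta+b_j^2}.
\]
Multiply by $\beta/m$, and use $\beta b^2/(\beta+b^2)=b^2-b^4/\beta+O(b^6/\beta^2)$ and $\eta=o(\alpha^{-2})$. We obtain
\[
\frac\beta\alpha=1-\frac3\beta+O(\alpha^{-2}).
\]
This gives first $\beta=\alpha+O(1)$, and then $\beta=\alpha-3+O(1/\alpha)$.
\end{proof}

\end{document}
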